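\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\les}{\lesssim}
\newcommand{\wt}{\widetilde}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Ss}{\mathfrak{S}}

\begin{document}

\title[Strichartz estimates for arbitrary dispersion management]{Endpoint Strichartz estimates under arbitrary dispersion management}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
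We consider the Schr\"odinger equation on $\R^d$ with dispersion coefficient $dW/dt$, where $W$ is any measurable function of time. For $d\ge3$, we prove that the double-endpoint Strichartz estimate holds if and only if $W$ has a bounded local time, and that the best constant is comparable to the supremum of this local time. This covers white noise dispersion, path by path. More generally, we determine up to constant factors the norm of the flow from $L^2$ to $L^q_tL^r_x$, for every $W$ and all $1\le q<\infty$, $2<r\le\infty$. For finite spatial exponents, we show that a retarded estimate holds whenever the two corresponding homogeneous estimates do. As an application, white noise dispersion yields a canonical unitary evolution for inverse-square potentials of arbitrary strength.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
Let $I\subset\R$ be an interval of positive, possibly infinite, length and let $W:I\to\R$ be measurable. We study the equation
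\begin{equation}\label{EQ}
i\partial_tu+\frac{dW}{dt}\Delta u=F,\qquad (t,x)\in I\times\R^d,
\end{equation}
which models, for instance, a pulse in an optical fibre whose dispersion varies along the fibre. The equation is understood through Duhamel's formula, so $W$ is never differentiated. Its solutions are built from the flow $f\mapsto e^{iW_t\Delta}f$ and the retarded operator
\[
\RR F(t)=\int_{I\cap(-\infty,t)}e^{i(W_t-W_s)\Delta}F(s)\,ds .
\]
We denote by $\Ss_{q,r}(W)\in(0,\infty]$ the best constant in
\begin{equation}\label{hom}
\|e^{iW_t\Delta}f\|_{L^q(I;L^r)}\le \Ss_{q,r}(W)\|f\|_{L^2}.
\end{equation}

When $W_t=t$ and $d\ge3$, Keel and Tao \cite{KT} proved the \emph{double-endpoint} estimate
\begin{equation}\label{DE}
\|\RR F\|_{L^2(I;L^{\frac{2d}{d-2}})}\le C\|F\|_{L^2(I;L^{\frac{2d}{d+2}})}.
\end{equation}
This is the standard tool for critical potentials and for unconditional uniqueness at the energy-critical level. Our main question is for which $W$ it remains true.

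Let us review what is known. For periodic dispersion maps $dW/dt$, the Cauchy problem was studied by Antonelli, Saut and Sparber \cite{ASS}. Murphy and Van Hoose \cite{MVH} proved global Strichartz estimates for a class of admissible periodic maps. The double-endpoint estimate for admissible maps was obtained very recently by Murphy and Zheng \cite{MZ}.

For white noise dispersion, that is, when $W$ is a Brownian motion, non-endpoint estimates go back to de Bouard and Debussche \cite{dBD} and to Debussche and Tsutsumi \cite{DT}. Pathwise estimates are due to Chouk and Gubinelli \cite{CG} and to Duboscq and R\'eveillac \cite{DR}. Robert \cite{Ro} showed, by means of the occupation time formula, that a bounded local time suffices to transfer the usual estimates with time exponents greater than $2$. He also considered Frostman occupation measures on tori. Lee, Lee and Roncal \cite{LLR} studied Strichartz estimates for the free flow with respect to fractal measures in time.

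The occupation time formula reduces \eqref{hom} to an estimate for the free flow, but it does not do so for \eqref{DE}. Indeed, unless $W$ is monotone, the condition $s<t$ cannot be read from $W_s$ and $W_t$. The two general tools for inserting such a condition are the Christ--Kiselev lemma and the embedding $V^2\subset U^p$. Both need a strict inequality between time exponents, which fails in \eqref{DE}. To our knowledge, \eqref{DE} was not known for Brownian paths.

\subsection{Assumptions}
We assume nothing about $W$ beyond measurability. All our conditions are expressed through the following objects; see \cite{GH} for background.

\begin{definition}
The \textbf{occupation measure} of $W$ on $I$ is $\mu(A)=|\{t\in I:W_t\in A\}|$. If $\mu$ has a density, this density is the \textbf{local time} $L_I$. We set $\|L_I\|_{L^\infty}=\infty$ if there is no density. For $\alpha>0$, we define
\[
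[\mu]_\alpha=\sup_J\frac{\mu(J)}{|J|^\alpha},\qquad
M_\alpha\mu(z)=\sup_{J\ni z}\frac{\mu(J)}{|J|^\alpha},
\]
where $J$ ranges over bounded open intervals.
\end{definition}

Note that $[\mu]_1=\|L_I\|_{L^\infty}$, and that $[\mu]_\alpha=\infty$ for $\alpha>1$. For $2<r\le\infty$ we write
\[
\theta=\theta(r)=d\Big(\frac12-\frac1r\Big),
\]
and we set
\begin{equation}\label{K}
\KK_{q,r}(W)=\begin{cases}
[\mu]_{q\theta/2}^{1/q},&2\le q<\infty,\\[4pt]
\|M_\theta\mu\|_{L^{q/(2-q)}(\mu)}^{1/2},&1\le q<2.
\end{cases}
\end{equation}
The usual admissibility condition $\frac2q+\frac dr=\frac d2$ is the case $q\theta/2=1$.

\subsection{Statement of the results}
Implicit constants depend only on the dimension and on the exponents, and never on $W$ or $I$.

\subsubsection{\textbf{The double endpoint}}

\begin{theorem}\label{THM:DE}
Let $d\ge3$ and $r=\frac{2d}{d-2}$. Then \eqref{DE} holds if and only if $W$ has a bounded local time on $I$. The best constant in \eqref{DE} is comparable to $\|L_I\|_{L^\infty}$. Moreover, the following Lorentz space estimates hold:
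\begin{align}
\|e^{iW_t\Delta}f\|_{L^2(I;L^{r,2})}&\les\|L_I\|_{L^\infty}^{1/2}\|f\|_{L^2},\label{Lor1}\\
\|\RR F\|_{L^2(I;L^{r,2})}&\les\|L_I\|_{L^\infty}\|F\|_{L^2(I;L^{r',2})}.\label{Lor2}
\end{align}
\end{theorem}

The endpoint is also the key to the following classification, which is valid in every dimension.

\begin{theorem}\label{THM:all}
Let $d\ge1$, $1\le q,\wt q<\infty$ and $2<r,\wt r<\infty$.

\noindent\textup{(i)} We have $\Ss_{q,r}(W)\sim\KK_{q,r}(W)$. In particular, one side is finite if and only if the other is.

\noindent\textup{(ii)} We have
\begin{equation}\label{ret}
\|\RR F\|_{L^q(I;L^r)}\les\KK_{q,r}(W)\,\KK_{\wt q,\wt r}(W)\,\|F\|_{L^{\wt q'}(I;L^{\wt r'})}.
\end{equation}

\noindent\textup{(iii)} The norm of $\RR:L^{q'}(I;L^{r'})\to L^q(I;L^r)$ is comparable to $\KK_{q,r}(W)^2$.
\end{theorem}

\begin{remark}
(i) For $q\ge2$, the upper bound in Theorem~\ref{THM:all}~(i) is a Strichartz estimate with respect to a Frostman measure, of the type considered in \cite{LLR,Ro}. We include its proof but claim no novelty for it. The main new point is \eqref{ret} when $\frac1q+\frac1{\wt q}\ge1$, together with the two-sided bounds.

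(ii) The case $r=\infty$ of \eqref{hom} obeys a different criterion, which is given in Appendix~\ref{SEC:app}. We do not treat retarded estimates with an infinite spatial exponent.
\end{remark}

\begin{example}\label{EX}
(1) \emph{Periodic dispersion maps.} Let $\gamma=dW/dt$ be periodic with nonzero mean. Assume that $\gamma$ and $1/\gamma$ are bounded, and that $\gamma$ changes sign finitely many times per period. Then $W$ takes each value a bounded number of times, so $L_\R$ is bounded. This gives all admissible estimates with finite spatial exponents, globally in time, including \eqref{DE}; compare \cite{MVH,MZ}.

(2) \emph{White noise dispersion.} Let $W_t=bt+B_t$, with $b\in\R$ and $B$ a Brownian motion. Almost surely, $L_{[0,t]}(z)$ is jointly continuous in $(t,z)$ \cite[Chapter VI]{RY}. Hence \eqref{DE} holds on every bounded interval, for all $F$ at once and with no adaptedness assumption. The same is true for fractional Brownian motion of any Hurst index, by \cite{Be}. For $b=0$, scaling shows that the best constant on $[0,T]$ is comparable to a random variable with the law of $\sqrt T\,\|L_{[0,1]}\|_{L^\infty}$.

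For $b>0$, let $\tau_k$ be the hitting time of the level $k$. The variables $L_{[\tau_k,\tau_{k+1}]}(k)$ are independent and identically distributed, with unbounded support. Thus, almost surely, no admissible estimate with $q<\infty$ holds on $[0,\infty)$, however large the mean dispersion $b$ is.

(3) \emph{Dispersion passing through zero.} Let $W_t=t^2$ on $I=(-1,1)$, so that $d\mu=z^{-1/2}\ind_{(0,1)}dz$. Then $[\mu]_\alpha<\infty$ exactly when $\alpha\le\frac12$. For $\frac12<\theta\le1$, we have $M_\theta\mu(z)\sim z^{\frac12-\theta}$ on $(0,1)$. Hence, for $2<r<\infty$, the estimate \eqref{hom} holds exactly when $\theta\le\frac1q$ if $q\ge2$, and exactly when $\theta<\frac1q$ if $q<2$. For $d\ge2$, the double endpoint is now $(q,r)=(2,\frac{2d}{d-1})$.
\end{example}

\subsubsection{\textbf{Critical potentials and uniqueness}}
Let $W$ be continuous on $[0,T]$, and set
\[
\ell(W)=\lim_{\delta\to0}\ \sup\big\{\|L_J\|_{L^\infty}:J\subset[0,T]\text{ an interval},\ |J|\le\delta\big\}.
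\]
We have $\ell(W)=1$ for $W_t=t$. For the random paths of Example~\ref{EX}~(2), joint continuity gives $\ell(W)=0$ almost surely. We consider the mild equation
\begin{equation}\label{pot}
u(t)=e^{i(W_t-W_0)\Delta}u_0-i\int_0^te^{i(W_t-W_s)\Delta}V(s)u(s)\,ds.
\end{equation}

\begin{theorem}\label{THM:pot}
Let $d\ge3$ and $r=\frac{2d}{d-2}$. There is $c_d>0$ with the following property. Assume that $\ell(W)<\infty$, that $V$ is real-valued, and that
\[
\ell(W)\,\|V\|_{L^\infty([0,T];L^{d/2,\infty})}<c_d,
\]
the norm of $V$ being finite. Then the following hold for every $u_0\in L^2$.

\noindent\textup{(i)} The equation \eqref{pot} has a unique solution in $L^2([0,T];L^{r,2})$, and this solution belongs to $C([0,T];L^2)$.

\noindent\textup{(ii)} If $V_n$ are real-valued, $|V_n|\le|V|$ and $V_n\to V$ almost everywhere, then the corresponding solutions converge to $u$ in $C([0,T];L^2)$.

\noindent\textup{(iii)} The map $u_0\mapsto u(t)$ is unitary for every $t$.
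\end{theorem}

\begin{remark}
Take $V=-a|x|^{-2}$. For constant dispersion, Strichartz estimates hold when $a<(d-2)^2/4$ \cite{BPST}. Above this threshold the Hamiltonian is unbounded below, and a boundary condition must be chosen at the origin. This is the fall to the centre \cite{Case}. With white noise dispersion, Theorem~\ref{THM:pot} applies to \emph{every} $a\in\R$, and all truncations of the potential lead to the same evolution.
\end{remark}

\begin{corollary}\label{COR:uniq}
Let $d\ge3$, and let $W$ be continuous with bounded local time on $[0,T]$. Then two mild solutions in $C([0,T];H^1)$ of
\[
i\partial_tu+\frac{dW}{dt}\Delta u=\pm|u|^{\frac4{d-2}}u
\]
with the same initial data coincide.
\end{corollary}

\noindent\textbf{Structure of the paper.}
Section~\ref{SEC:prelim} collects the tools. In Section~\ref{SEC:DE}, we prove a bilinear estimate that ignores the order of time, and deduce Theorem~\ref{THM:DE}. Theorems~\ref{THM:all} and~\ref{THM:pot} are proved in Sections~\ref{SEC:all} and~\ref{SEC:pot}.

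\section{Preliminaries}\label{SEC:prelim}

\subsection{Notations}
We write $p'$ for the conjugate exponent of $p$ and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\R^d)$. A \emph{step function} is a finite sum $\sum_i\ind_{E_i}(t)f_i(x)$, where each $E_i$ has finite measure and each $f_i$ is bounded with support of finite measure. Estimates for $\RR$ are proved for $F\in L^1(I;L^2)$, and are extended by density when the time exponent of $F$ is finite.

\subsection{Properties associated with the modulation}
By the definition of $\mu$, for every Borel function $\Phi\ge0$ we have the occupation time formula
\begin{equation}\label{occ}
\int_I\Phi(W_t)\,dt=\int_\R\Phi\,d\mu .
\end{equation}
We recall the dispersive estimate
\begin{equation}\label{disp}
\|e^{iz\Delta}f\|_{L^a}\le|z|^{-d(\frac12-\frac1a)}\|f\|_{L^{a'}},\qquad2\le a\le\infty.
\end{equation}
The lower bounds will come from the following test functions.

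\begin{lemma}\label{LEM:gauss}
Let $2<r\le\infty$. For each bounded open interval $J$, there is $g_J$ with $\|g_J\|_{L^2}=1$ and $\|e^{iz\Delta}g_J\|_{L^r}\gtrsim|J|^{-\theta/2}$ for all $z\in J$. Consequently, for every $1\le q<\infty$,
\begin{equation}\label{nec}
\mu(J)\les\Ss_{q,r}(W)^q\,|J|^{q\theta/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be a normalized Gaussian, so that $\|e^{i\tau\Delta}g\|_{L^r}\gtrsim1$ for $|\tau|\le1$. Let $z_J$ be the centre of $J$, and set
\[
g_J=e^{-iz_J\Delta}\big[|J|^{-d/4}g(|J|^{-1/2}\,\cdot)\big].
\]
The first claim follows by scaling. Inserting $g_J$ in \eqref{hom} and using \eqref{occ} gives \eqref{nec}.
\end{proof}

\subsection{Function spaces}
The Lorentz space $L^{p,2}$, $1<p<\infty$, is defined by
\[
\|f\|_{L^{p,2}}^2=\int_0^\infty\big(\tau^{1/p}f^*(\tau)\big)^2\,\frac{d\tau}\tau,
\]
where $f^*$ is the decreasing rearrangement. It is normable, with dual $L^{p',2}$. For $r>2$, we have $L^{r'}\subset L^{r',2}$ and $L^{r,2}\subset L^r$. The next decomposition is a variant of the one used in \cite[Section 5]{KT}.

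\begin{lemma}\label{LEM:atom}
Let $1<p<\infty$, and let $f$ be bounded with support of finite measure. Then $f=\sum_{k\in\Z}f_k$ in $L^2$, where, for some numbers $c_k\ge0$,
\[
\|f_k\|_{L^b}\le c_k2^{k(\frac1b-\frac1p)}\quad(1\le b\le\infty),\qquad\sum_kc_k^2\les\|f\|_{L^{p,2}}^2.
\]
\end{lemma}

\begin{proof}
Choose increasing sets $B_k$ with $|B_k|=2^k$ such that $|f|\le f^*(2^k)$ almost everywhere outside $B_k$. Set $f_k=f\ind_{B_k\setminus B_{k-1}}$ and $c_k=2^{k/p}f^*(2^{k-1})$. The first bound follows from $|f_k|\le f^*(2^{k-1})\ind_{B_k}$. The second follows from the monotonicity of $f^*$.
\end{proof}

We also use two classical results. The first is the weak Young inequality \cite[Theorem 6.36]{Fo}.

\begin{lemma}\label{LEM:Young}
Let $2<q<\infty$. Let $K\ge0$ be a symmetric kernel on $I\times I$ such that $|\{s:K(t,s)>\lambda\}|\le A\lambda^{-q/2}$ for all $t$ and $\lambda>0$. Then $K$ maps $L^{q'}(I)$ to $L^q(I)$ with norm $\les A^{2/q}$.
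\end{lemma}

The second is the Christ--Kiselev lemma \cite{CK}, in its vector-valued form.

\begin{lemma}\label{LEM:CK}
Let $m,\wt m$ be $\sigma$-finite absolutely continuous measures on $I$, and let $1\le p<q<\infty$. Let $K(t,s):X\to Y$ be a bounded, strongly measurable family of operators between Banach spaces. If $F\mapsto\int K(t,s)F(s)\,d\wt m(s)$ maps $L^p(\wt m;X)$ to $L^q(m;Y)$ with norm $B$, then the operator obtained by restricting the integral to $s<t$ has norm at most $C_{p,q}B$.
\end{lemma}

\section{The double endpoint: proof of Theorem~\ref{THM:DE}}\label{SEC:DE}

The main result of this section is a form of the Keel--Tao theorem in which time is only a measure space. No order, group law or metric is used. The hypothesis involves only the distribution function of the dispersive bound.

Let $U(t)$, $t\in I$, be contractions of $L^2(\R^d)$ with $t\mapsto U(t)^*$ strongly measurable. Let $\rho:I\times I\to[0,\infty)$ be symmetric and measurable, let $\sigma>0$, and assume that
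\begin{equation}\label{H1}
\|U(t)U(s)^*\|_{L^1\to L^\infty}\le\rho(t,s)^{-\sigma}.
\end{equation}
Let $2<r,\wt r<\infty$, and set $\theta=\sigma(1-\frac2r)$ and $\wt\theta=\sigma(1-\frac2{\wt r})$. Let $m,\wt m$ be $\sigma$-finite measures on $I$ such that, for all $t\in I$ and $h>0$,
\begin{equation}\label{H2}
m\{s:\rho(t,s)\le h\}\le Ah^\theta,\qquad\wt m\{s:\rho(t,s)\le h\}\le\wt Ah^{\wt\theta}.
\end{equation}

\begin{proposition}\label{PROP:main}
Under \eqref{H1} and \eqref{H2}, for all strongly measurable $F:I\to L^2\cap L^{\wt r',2}$ and $G:I\to L^2\cap L^{r',2}$,
\begin{multline}\label{abs}
\iint\big|\langle U(s)^*F(s),U(t)^*G(t)\rangle\big|\,d\wt m(s)\,dm(t)\\
\les(A\wt A)^{1/2}\|F\|_{L^2(\wt m;L^{\wt r',2})}\|G\|_{L^2(m;L^{r',2})}.
\end{multline}
The implicit constant depends only on $\sigma$, $r$ and $\wt r$.
\end{proposition}

For $U(t)=e^{iW_t\Delta}$, we take $\rho(t,s)=|W_t-W_s|$ and $\sigma=\frac d2$. Then \eqref{H1} follows from \eqref{disp}, the exponent $\theta$ agrees with the one in the introduction, and \eqref{H2} is a Frostman condition on the images of $m$ and $\wt m$ under $W$.

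\begin{proof}[Proof of Theorem~\ref{THM:DE}, assuming Proposition~\ref{PROP:main}]
Here $\theta=1$. We take $\wt r=r$ and $m=\wt m=dt$, so that \eqref{H2} holds with $A=\wt A=2\|L_I\|_{L^\infty}$. Since the absolute value in \eqref{abs} is inside the integral, we may restrict the integral to $s<t$. By duality, this gives \eqref{Lor2}, and hence \eqref{DE}. Taking $F=G$ in \eqref{abs} gives
\[
\Big\|\int_Ie^{-iW_s\Delta}F(s)\,ds\Big\|_{L^2}^2\les\|L_I\|_{L^\infty}\|F\|_{L^2(I;L^{r',2})}^2,
\]
which is dual to \eqref{Lor1}.

Conversely, every step function satisfies
\begin{equation}\label{TT}
\Big\|\int_Ie^{-iW_s\Delta}F(s)\,ds\Big\|_{L^2}^2=2\operatorname{Re}\int_I\langle\RR F(t),F(t)\rangle\,dt.
\end{equation}
Thus \eqref{DE} with constant $C$ implies $\Ss_{2,r}(W)^2\le2C$. Then \eqref{nec} gives $\|L_I\|_{L^\infty}=[\mu]_1\les C$.
\end{proof}

The proof of Proposition~\ref{PROP:main} follows the scheme of Keel and Tao \cite{KT}: we decompose dyadically in the size of the dispersive bound, prove off-diagonal estimates for each piece, and sum them using Lemma~\ref{LEM:atom}. In \cite{KT}, the off-diagonal estimates come from localizing to time intervals. Here we fix $t$ and work on the set of times $s$ at which $\rho(t,s)$ has a given size. This set may be very irregular, but only its measure matters.

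For $h>0$, let $\Lambda_h(F,G)$ be the part of the integral in \eqref{abs} over the region $h\le\rho(t,s)<2h$.

\begin{lemma}\label{LEM:dyadic}
Assume that $(a,b)=(\infty,\infty)$, or that $2\le a<\wt r$ and $b=2$, or that $a=2$ and $2\le b<r$. Set $\xi=\frac1a-\frac1{\wt r}$ and $\eta=\frac1b-\frac1r$. Then, for step functions,
\begin{equation}\label{dyadic}
\Lambda_h(F,G)\les(A\wt A)^{1/2}h^{\sigma(\xi+\eta)}\|F\|_{L^2(\wt m;L^{a'})}\|G\|_{L^2(m;L^{b'})}.
\end{equation}
\end{lemma}

\begin{proof}
Write $f(s)=\|F(s)\|_{L^{a'}}$, $g(t)=\|G(t)\|_{L^{b'}}$ and $E_t=\{s:h\le\rho(t,s)<2h\}$. We note that
\begin{equation}\label{exp}
\sigma(\xi+\eta)=\frac{\theta+\wt\theta}2-\sigma\Big(1-\frac1a-\frac1b\Big).
\end{equation}
By Fubini's theorem, the symmetry of $\rho$ and \eqref{H2},
\begin{equation}\label{fub}
\begin{split}
\int\int_{E_t}f(s)^2\,d\wt m(s)\,dm(t)&\les Ah^\theta\|f\|_{L^2(\wt m)}^2,\\
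\int\int_{E_t}g(t)^2\,d\wt m(s)\,dm(t)&\les\wt Ah^{\wt\theta}\|g\|_{L^2(m)}^2.
\end{split}
\end{equation}

If $a=b=\infty$, the integrand of $\Lambda_h$ is at most $h^{-\sigma}f(s)g(t)$ by \eqref{H1}. The Cauchy--Schwarz inequality, \eqref{fub} and \eqref{exp} then give \eqref{dyadic}.

Next, let $2\le a<\wt r$ and $b=2$. Set $\beta=\sigma(1-\frac2a)$, so that $0\le\beta<\wt\theta$. Interpolating \eqref{H1} with the $L^2$ bound gives
\[
\|U(s')U(s)^*\|_{L^{a'}\to L^a}\le\rho(s,s')^{-\beta}.
\]
Fix $t$. For a suitable measurable function $\omega$ of modulus one,
\[
\int_{E_t}\big|\langle U(s)^*F(s),U(t)^*G(t)\rangle\big|\,d\wt m(s)
\le\Big\|\int_{E_t}\omega(s)U(s)^*F(s)\,d\wt m(s)\Big\|_{L^2}\,g(t).
\]
The square of the norm on the right is at most
\[
\iint_{E_t\times E_t}\rho(s,s')^{-\beta}f(s)f(s')\,d\wt m(s)\,d\wt m(s').
\]
For every $s$, we have
\[
\int_{E_t}\rho(s,s')^{-\beta}\,d\wt m(s')
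\le\int_{\rho(s,s')\le h}\rho(s,s')^{-\beta}\,d\wt m(s')+h^{-\beta}\wt m(E_t)
\les\wt Ah^{\wt\theta-\beta}.
\]
Here we summed \eqref{H2} over dyadic shells, using $\beta<\wt\theta$. By Schur's test, the double integral is therefore $\les\wt Ah^{\wt\theta-\beta}\int_{E_t}f^2\,d\wt m$. Integrating in $t$, and using the Cauchy--Schwarz inequality and \eqref{fub}, we obtain
\[
\Lambda_h(F,G)\les\big(\wt Ah^{\wt\theta-\beta}\big)^{1/2}\big(Ah^\theta\big)^{1/2}\|f\|_{L^2(\wt m)}\|g\|_{L^2(m)}.
\]
This is \eqref{dyadic}, by \eqref{exp}. The last case follows by exchanging the roles of $(F,\wt m)$ and $(G,m)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP:main}]
We can approximate $F$ almost everywhere in $L^2\cap L^{\wt r',2}$ by step functions whose $L^{\wt r',2}$ norm at each time is at most twice that of $F$. The same holds for $G$. By Fatou's lemma, it suffices to consider step functions.

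We apply Lemma~\ref{LEM:atom} to each of the finitely many values of $F$, with $p=\wt r'$, and to each value of $G$, with $p=r'$. This gives $F=\sum_kF_k$ and $G=\sum_lG_l$. In the notation of Lemma~\ref{LEM:dyadic},
\[
\|F_k\|_{L^2(\wt m;L^{a'})}\le2^{-k\xi}C_k,\qquad
\|G_l\|_{L^2(m;L^{b'})}\le2^{-l\eta}D_l,
\]
where $C_k$ and $D_l$ do not depend on $(a,b)$ and satisfy
\[
\|C\|_{\ell^2}\les\|F\|_{L^2(\wt m;L^{\wt r',2})},\qquad\|D\|_{\ell^2}\les\|G\|_{L^2(m;L^{r',2})}.
\]
Lemma~\ref{LEM:dyadic} now yields
\begin{equation}\label{three}
\Lambda_{2^j}(F_k,G_l)\les(A\wt A)^{1/2}\,2^{(\sigma j-k)\xi+(\sigma j-l)\eta}\,C_kD_l
\end{equation}
for each of the three vectors
\[
(\xi,\eta)=\Big(-\frac1{\wt r},-\frac1r\Big),\qquad
\Big(\delta,\frac12-\frac1r\Big),\qquad
\Big(\frac12-\frac1{\wt r},\delta\Big),
\]
where $\delta>0$ is small.

For $\delta=0$, the last two vectors lie on the two positive half-axes and the first has negative coordinates. The origin is thus interior to their convex hull, and this remains true for small $\delta>0$. Hence there is $\kappa>0$ such that, for every $(X,Y)\in\R^2$, one of the three vectors satisfies $X\xi+Y\eta\le-\kappa(|X|+|Y|)$. We choose this vector in \eqref{three}.

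The set $\{\rho=0\}$ is negligible by \eqref{H2}. The left side of \eqref{abs} is therefore bounded by a constant times
\[
(A\wt A)^{1/2}\sum_{j\in\Z}\Big(\sum_k2^{-\kappa|\sigma j-k|}C_k\Big)\Big(\sum_l2^{-\kappa|\sigma j-l|}D_l\Big).
\]
The matrix $(2^{-\kappa|\sigma j-k|})_{j,k}$ has bounded row and column sums, so it is bounded on $\ell^2$. The Cauchy--Schwarz inequality in $j$ gives \eqref{abs}.
\end{proof}

\begin{remark}
Proposition~\ref{PROP:main} also applies to anisotropic dispersion. If $U(t)=\exp(i\nabla\cdot Q_t\nabla)$ with $Q_t$ real symmetric matrices, one takes $\sigma=\frac d2$ and $\rho(t,s)=|\det(Q_t-Q_s)|^{1/d}$. This function need not satisfy any triangle inequality.
\end{remark}

\section{General exponents: proof of Theorem~\ref{THM:all}}\label{SEC:all}

We abbreviate $\Ss=\Ss_{q,r}(W)$ and $\KK=\KK_{q,r}(W)$. When $q<2$, we set $p=\frac q{2-q}$ and $M=M_\theta\mu$. The function $M$ is positive and lower semicontinuous. The use of a fractional maximal function in this range parallels Verbitsky's work \cite{Ve} on weighted inequalities for maximal operators.

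\subsection{Upper bound in (i)}
Assume that $\KK<\infty$.

\smallskip\noindent\emph{Case $q>2$.} Let $\alpha=q\theta/2$. We have
\[
\big|\{s:|W_t-W_s|^{-\theta}>\lambda\}\big|\le2^\alpha[\mu]_\alpha\lambda^{-q/2}.
\]
By \eqref{disp} and Lemma~\ref{LEM:Young},
\[
\Big\|\int_Ie^{-iW_s\Delta}F(s)\,ds\Big\|_{L^2}^2
\le\iint\frac{\|F(t)\|_{L^{r'}}\|F(s)\|_{L^{r'}}}{|W_t-W_s|^\theta}\,ds\,dt
\les[\mu]_\alpha^{2/q}\|F\|_{L^{q'}L^{r'}}^2.
\]
By duality, $\Ss\les\KK$.

\smallskip\noindent\emph{Case $q\le2$.} We define a weight by
\[
w(t)=\KK^{-2}\ \text{ if }q=2,\qquad w(t)=1/M(W_t)\ \text{ if }q<2.
\]
It is positive and finite almost everywhere. We claim that, for every bounded open interval $J$,
\begin{equation}\label{frost}
\int_{\{W_t\in J\}}w(t)\,dt\le|J|^\theta.
\end{equation}
This is the definition of $\KK$ when $q=2$. When $q<2$, we have $\mu(J)<\infty$, since otherwise $M$ would be infinite on a set of positive measure. Moreover $M\ge\mu(J)|J|^{-\theta}$ on $J$, and \eqref{frost} follows from \eqref{occ}.

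Thus $m=w\,dt$ satisfies \eqref{H2} with $A\les1$. Proposition~\ref{PROP:main} with $F=G$ gives, by duality,
\begin{equation}\label{whom}
\|e^{iW_t\Delta}f\|_{L^2(w\,dt;L^r)}\les\|f\|_{L^2}.
\end{equation}
On the other hand, H\"older's inequality and \eqref{occ} give, for scalar functions,
\begin{equation}\label{holder}
\|g\|_{L^q(dt)}\le\KK\|g\|_{L^2(w\,dt)},\qquad
\|g/w\|_{L^2(w\,dt)}\le\KK\|g\|_{L^{q'}(dt)}.
\end{equation}
Combining \eqref{whom} with the first inequality yields $\Ss\les\KK$.

\subsection{Lower bound in (i)}
For $q\ge2$, the bound $\KK\les\Ss$ is \eqref{nec}. Let $q<2$ and assume that $\Ss<\infty$. By \eqref{nec}, the measure $\mu$ is locally finite.

For finitely many $k\in\Z$, choose a compact subset $K_k$ of the open set $\{M>2^k\}$. Cover $K_k$ by a finite family $\mathcal J_k$ of open intervals satisfying $\mu(J)>2^k|J|^\theta$. After passing to a minimal subcover, each point lies in at most two intervals of $\mathcal J_k$. Let $O_k$ be their union, and set
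\[
\Sigma=\sum_k2^{kp}\mu(O_k)<\infty.
\]
With independent random signs $\varepsilon_{k,J}$ and the functions of Lemma~\ref{LEM:gauss}, define
\[
f=\sum_k\sum_{J\in\mathcal J_k}\varepsilon_{k,J}\big(2^{kp}\mu(J)\big)^{1/2}g_J.
\]
Then $\E\|f\|_{L^2}^2\le2\Sigma$.

Let $z\in J\in\mathcal J_k$. Averaging first over all signs other than $\varepsilon_{k,J}$, Jensen's inequality gives
\[
\E\|e^{iz\Delta}f\|_{L^r}^q\gtrsim\big(2^{kp}\mu(J)|J|^{-\theta}\big)^{q/2}\ge2^{k(p+1)q/2}=2^{kp}.
\]
Since $\sum_k2^{kp}\ind_{O_k}\le2\max_k2^{kp}\ind_{O_k}$, integration against $\mu$ and \eqref{occ} yield
\[
\Sigma\les\E\|e^{iW_t\Delta}f\|_{L^q(I;L^r)}^q\le\Ss^q\,\E\|f\|_{L^2}^q\le\Ss^q(2\Sigma)^{q/2}.
\]
Hence $\sum_k2^{kp}\mu(K_k)\le\Sigma\les\Ss^{2p}$. Taking the supremum over all choices, we conclude that
\[
\KK^{2p}=\int M^p\,d\mu\les\sum_{k\in\Z}2^{kp}\mu\{M>2^k\}\les\Ss^{2p}.
\]

\subsection{Cases (ii) and (iii)}
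For (ii), we may assume that $\KK$ and $\wt\KK=\KK_{\wt q,\wt r}(W)$ are finite. Set $q_*=\max(q,2)$. For $q\le2$, let $w$ be the weight above. For $q>2$, let $w=\KK^{-q}$. In all cases, with $m=w\,dt$,
\begin{equation}\label{norm}
\|e^{iW_t\Delta}f\|_{L^{q_*}(m;L^r)}\les\|f\|_{L^2},\qquad
\|g/w\|_{L^{q_*'}(m)}\le\KK\|g\|_{L^{q'}(dt)}.
\end{equation}
This follows from \eqref{whom} and \eqref{holder} if $q\le2$, and from (i) if $q>2$. Define $\wt q_*$, $\wt w$ and $\wt m$ in the same way from $(\wt q,\wt r)$.

Let $G$ be a step function, and set $F_1=F/\wt w$ and $G_1=G/w$. Then
\[
\int_I\langle\RR F(t),G(t)\rangle\,dt
=\iint_{s<t}\langle e^{i(W_t-W_s)\Delta}F_1(s),G_1(t)\rangle\,d\wt m(s)\,dm(t).
\]
By duality and the second inequality in \eqref{norm}, it suffices to bound the right side by a constant times
\begin{equation}\label{goal}
\|F_1\|_{L^{\wt q_*'}(\wt m;L^{\wt r'})}\|G_1\|_{L^{q_*'}(m;L^{r'})}.
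\end{equation}

If $q_*=\wt q_*=2$, this follows from Proposition~\ref{PROP:main}, since both measures satisfy \eqref{H2} by \eqref{frost}.

Otherwise $\wt q_*'<q_*$. Without the restriction $s<t$, the bound by \eqref{goal} follows by composing the first inequality in \eqref{norm} with the dual of its analogue for $\wt m$. The same bound holds, uniformly in $\varepsilon>0$, for the kernel $e^{\varepsilon\Delta}e^{i(W_t-W_s)\Delta}$. This kernel is a bounded family of operators from $L^{\wt r'}$ to $L^r$. We apply Lemma~\ref{LEM:CK} and let $\varepsilon\to0$. This proves (ii).

The upper bound in (iii) is a special case of (ii). By \eqref{TT}, the norm of $\RR$ is at least $\frac12\Ss^2$, and the lower bound follows from (i).\qed

\section{Critical potentials: proof of Theorem~\ref{THM:pot}}\label{SEC:pot}

Throughout this section, $r=\frac{2d}{d-2}$. For an interval $J\subset[0,T]$, let $\RR_J$ be the retarded operator on $J$. The dual of \eqref{Lor1}, applied to $F\ind_{s<t}$, gives
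\begin{equation}\label{en}
\|\RR_JF\|_{L^\infty(J;L^2)}\les\|L_J\|_{L^\infty}^{1/2}\|F\|_{L^2(J;L^{r',2})}.
\end{equation}
Since $W$ is continuous, $\RR_JF\in C(J;L^2)$ by density. Minkowski's inequality and \eqref{Lor1} also give
\begin{equation}\label{mink}
\|\RR_JF\|_{L^\infty(J;L^2)\cap L^2(J;L^{r,2})}\les\big(1+\|L_J\|_{L^\infty}^{1/2}\big)\|F\|_{L^1(J;L^2)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{THM:pot}]
(i) H\"older's inequality in Lorentz spaces \cite{ON} reads
\[
\|Vu\|_{L^{r',2}}\les\|V\|_{L^{d/2,\infty}}\|u\|_{L^{r,2}}.
\]
By \eqref{Lor2}, the map $u\mapsto\RR_J(Vu)$ therefore has norm at most $C_d\|L_J\|_{L^\infty}\|V\|_{L^\infty L^{d/2,\infty}}$ on $L^2(J;L^{r,2})$. Take $c_d=(2C_d)^{-1}$. By the definition of $\ell(W)$, we can split $[0,T]$ into finitely many intervals on which this norm is at most $\frac12$. On each of them, \eqref{Lor1} and the contraction principle give a unique solution. It is continuous in $L^2$ by \eqref{en}, so the argument can be iterated.

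(ii) The same partition works for all $V_n$. On an interval $J=[t_0,t_1]$ of the partition,
\[
u_n-u=e^{i(W_t-W_{t_0})\Delta}(u_n-u)(t_0)-i\RR_J\big(V_n(u_n-u)\big)-i\RR_J\big((V_n-V)u\big).
\]
We have $|(V_n-V)u|\le2|Vu|$, so $(V_n-V)u\to0$ in $L^2(J;L^{r',2})$ by dominated convergence. If $u_n(t_0)\to u(t_0)$ in $L^2$, we absorb the middle term and obtain $u_n\to u$ in $L^2(J;L^{r,2})$. Convergence in $C(J;L^2)$ then follows from \eqref{en}. We conclude by induction on the intervals.

(iii) Take $V_n=V\ind_{\{|V|\le n\}}$. The equation
\[
i\partial_tv=e^{-iW_t\Delta}V_n(t)e^{iW_t\Delta}v
\]
has a bounded self-adjoint generator, so it is globally solvable in $L^2$ and preserves the norm. The function $e^{iW_t\Delta}v$ solves \eqref{pot} with potential $V_n$, and it belongs to $L^2([0,T];L^{r,2})$ by \eqref{Lor1} and \eqref{mink}. It is therefore the solution $u_n$ given by (i). By (ii), the map $u_0\mapsto u(t)$ is an isometry. The hypotheses are invariant under time reversal, so solving the equation backwards shows that this map is onto.
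\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR:uniq}]
With \eqref{DE} at hand, the classical argument applies; see \cite[Section 4.2]{Caz}. Let $u,v$ be two solutions, and set $y=u-v$ and $P=(|u|+|v|)^{4/(d-2)}$. By Sobolev's embedding, $y\in C([0,T];L^2\cap L^r)$ and $P\in C([0,T];L^{d/2})$. The difference of the nonlinear terms is $O(P|y|)$.

Given $\eta>0$, compactness provides $K$ such that $\|P\ind_{\{P>K\}}\|_{L^\infty L^{d/2}}\le\eta$. Let $J=[t_0,t_0+\tau]\subset[0,T]$ with $y(t_0)=0$. By \eqref{DE}, \eqref{en} and \eqref{mink},
\[
\|y\|_{L^\infty(J;L^2)}+\|y\|_{L^2(J;L^r)}\le C\big(\eta\|y\|_{L^2(J;L^r)}+K\tau\|y\|_{L^\infty(J;L^2)}\big),
\]
where $C$ depends only on $d$ and $\|L_{[0,T]}\|_{L^\infty}$. Choosing $\eta$ and then $\tau$ small gives $y=0$ on $J$. Finitely many such steps cover $[0,T]$.
\end{proof}

\appendix
\section{About the exponent $r=\infty$}\label{SEC:app}

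When $r=\infty$, the oscillations of the Schr\"odinger kernel bring no gain. The proof below uses the Brownian test functions of Montgomery-Smith \cite{MS}, who disproved the $L^2_tL^\infty_x$ estimate for $W_t=t$ and $d=2$.

\begin{proposition}
Let $d\ge1$ and $1\le q<\infty$. Then
\begin{equation}\label{inf}
\Ss_{q,\infty}(W)^2\sim\sup\Big\{\iint\frac{\varphi(t)\varphi(s)}{|W_t-W_s|^{d/2}}\,ds\,dt:\ \varphi\ge0,\ \|\varphi\|_{L^{q'}(I)}\le1\Big\}.
\end{equation}
In particular, if $d\ge2$, then $\Ss_{q,\infty}(W)=\infty$ for every $W$.
\end{proposition}

\begin{proof}
The upper bound follows from duality and \eqref{disp}. For the lower bound, we may assume that $\varphi$ is bounded with support of finite measure. Let $(X_z)_{z\in\R}$ be a two-sided Brownian motion in $\R^d$, normalized so that
\[
\E\,e^{i\xi\cdot(X_z-X_{z'})}=e^{-d|z-z'||\xi|^2}.
\]
Let $H_\varepsilon$ be the heat kernel at time $\varepsilon$, and set $F(t,x)=\varphi(t)H_\varepsilon(x-X_{W_t})$. Then $\|F\|_{L^{q'}L^1}\le1$. Writing $\tau=W_t-W_s$, Plancherel's theorem gives
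\begin{align*}
\Ss_{q,\infty}(W)^2&\ge\E\Big\|\int_Ie^{-iW_s\Delta}F(s)\,ds\Big\|_{L^2}^2\\
&=(4\pi)^{-d/2}\iint\varphi(t)\varphi(s)\operatorname{Re}\big(2\varepsilon+d|\tau|+i\tau\big)^{-d/2}\,ds\,dt.
\end{align*}
The argument of $2\varepsilon+d|\tau|+i\tau$ is at most $\frac1d$ in absolute value. The real part above is therefore $\gtrsim(\varepsilon+|\tau|)^{-d/2}$. Letting $\varepsilon\to0$ proves \eqref{inf}.

Now let $d\ge2$. Choose $\varphi\ne0$ as above, such that $W$ maps $\{\varphi>0\}$ into an interval of length one. Let $\nu$ be the image of $\varphi\,dt$ under $W$. Splitting this interval into $2^j$ equal parts and using the Cauchy--Schwarz inequality gives
\[
(\nu\otimes\nu)\{|z-z'|\le2^{-j}\}\ge2^{-j}\nu(\R)^2.
\]
Hence
\[
\iint|z-z'|^{-d/2}\,d\nu\,d\nu\gtrsim\sum_{j\ge0}2^{jd/2}2^{-j}\nu(\R)^2=\infty.\qedhere
\]
\end{proof}

\end{document}
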